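\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Exact criterion and optimal bounds for non-Markovian protection of states in quasi-PT-symmetric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider $n$ coupled resonators that leak through one channel into an arbitrary finite environment, and we determine exactly which states keep a nonzero survival amplitude forever. Such states exist if and only if, at some eigenfrequency of the whole system, the Wigner delay of the resonators exceeds that of the environment. They form at most $2n-1$ separate families, and this number is attained. For the quasi-PT-symmetric pair of resonators we obtain the complete phase diagram and a closed formula for the memory of every initial state. The diagram contains a phase with three protected states. For a wide equidistant spectrum with step $\delta\omega$ and one resonant mode, the critical interaction is $0.468\,\delta\omega$. It disappears when the spectrum is shifted by half a step. We also prove that, for a given smallest relaxation rate, protection is strongest precisely at an exceptional point of order $n$. There it survives up to relaxation rates $n\,\delta\omega/\pi$, so it does not require any resonance narrower than the mode spacing.
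\end{abstract}

\maketitle

\textit{Introduction.} Coupled modes with unequal losses are described by non-Hermitian Hamiltonians, whose eigenvectors can merge at exceptional points (EPs) \cite{ElG,Miri}. The best-known case is the breaking of PT symmetry \cite{Bender}. It needs no gain: a lossless mode coupled to a lossy one, the quasi-PT-symmetric dimer, undergoes the same transition \cite{Guo}. In the Markovian description, however, every state of such a passive system decays.

An environment of finite size returns the energy it receives, as has been observed with a superconducting qubit \cite{Ferreira}. The model of one level coupled to equidistant modes was solved by Bixon and Jortner \cite{BJ} and recently extended to a Lorentzian coupling \cite{Isgorur}. For one level in a random environment, the ensemble-averaged survival probability is known \cite{Kohler}. Non-Markovian environments can also create new EPs \cite{Lin,Longhi}, and signatures of a Markovian EP have been found long after the first revival \cite{Sergeev23}.

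The closest work is that of Sergeev, Andrianov and Zyablovsky \cite{SAZ}. They computed numerically the time-averaged survival probability, or memory, of a dimer coupled to modes with spacing $\delta\omega$, and they reported regimes with two, one or no loss-protected states. They estimated the boundaries from the condition $\Gamma\lesssim\delta\omega$ on the Markovian relaxation rates. They also argued that every state is protected below a critical interaction.

In this letter, we replace this estimate by a necessary and sufficient condition, valid for any number of resonators and any finite environment attached through one channel. It gives the best lower bound on the survival amplitude over all times. For the dimer it yields exact phase boundaries, a phase with three protected states, and a regime with no critical interaction. It also shows that some state is always unprotected. For larger systems we find the maximal number of protected states and the strongest protection allowed by the relaxation rates. An explicit chain reaches this optimum and protects states even when all its rates are far above $\delta\omega$.

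\textit{Model.} We take $n$ resonators, the last of which interacts with $N$ lossless modes. With frequencies counted from a carrier frequency $\omega_0$, the Hamiltonian is
\begin{equation}
\hat H=\sum_{k,l=1}^{n}h_{kl}\hat a_k^\dag\hat a_l+\sum_{j=1}^{N}\left[\nu_j\hat b_j^\dag\hat b_j+g_j(\hat a_n^\dag\hat b_j+\hat b_j^\dag\hat a_n)\right].
\label{H}
\end{equation}
The $\nu_j$ are distinct and the $g_j$ are real and nonzero. The matrix $h$ is real, symmetric and tridiagonal, with $h_{k,k+1}=\Omega_k>0$. Any Hermitian network that couples to the environment through a single combination of its modes takes this form after Lanczos tridiagonalization, once fully decoupled modes are discarded. The dimer of Ref.~\cite{SAZ} has $n=2$, $h_{11}=h_{22}=0$, $\Omega_1=\Omega$, and the equidistant environment $g_j=g$, $\nu_j=\delta\omega(j-N/2)$.

We follow one excitation, or equivalently the classical amplitudes. Initially the environment is empty and the resonators are in a normalized state $\psi\in\mathbb C^n$. Let $e=(0,\dots,0,1)^T$ and $\Sigma(z)=\sum_jg_j^2/(z-\nu_j)$. The resonator block of the resolvent is
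\begin{equation}
G(z)=\left[z-h-\Sigma(z)ee^T\right]^{-1}=\sum_m\frac{C_m}{z-E_m},
\label{G}
\end{equation}
where the $E_m$ are distinct and real, $C_m\ge0$ and $\sum_mC_m=1$. The survival amplitude is therefore
\begin{equation}
A(t)=\sum_mw_me^{-iE_mt},\quad w_m=\psi^\dag C_m\psi,\quad\sum_mw_m=1.
\label{A}
\end{equation}

For the equidistant environment we also use the \emph{wide-band limit}, $N\to\infty$ at fixed $\delta\omega$ and fixed parity of $N$. The revival time $T_R=2\pi/\delta\omega$ stays finite. With $\gamma=\pi g^2/\delta\omega$,
\begin{equation}
\Sigma(z)=\begin{cases}\gamma\cot(zT_R/2),&N\text{ even},\\-\gamma\tan(zT_R/2),&N\text{ odd}.\end{cases}
\label{wide}
\end{equation}
Expansion~(\ref{G}) remains valid, because $-G$ is a meromorphic Herglotz function with $zG(z)\to1$ as $z\to i\infty$.

The memory of Ref.~\cite{SAZ}, averaged over an infinite time, is
\begin{equation}
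M=\lim_{T\to\infty}\frac1T\int_0^T|A(t)|^2dt=\sum_mw_m^2 .
\label{M}
\end{equation}
To decide whether a state is ever lost, we also need the smallest value of $|A(t)|$. Accidental commensurability of the $E_m$ can raise this value, so we require it to withstand an infinitesimal shift $h_{11}\to h_{11}+\alpha$. Writing $A_\alpha$ for the shifted amplitude, we define the \emph{floor}
\begin{equation}
F(\psi)=\liminf_{\alpha\to0}\;\inf_{t\ge0}|A_\alpha(t)|.
\label{Fdef}
\end{equation}
We call $\psi$ \emph{protected} if $F(\psi)>0$. The \emph{number of protected states}, $K$, is the number of connected components of the set of protected $\psi$.

\textit{Markovian limit.} For an infinite environment, $\Sigma$ is replaced by $-i\gamma$, and the resonators evolve with $H_{\rm eff}=h-i\gamma ee^T$. For a general environment any $\gamma>0$ may be used below, since it cancels from the weights $w_m$. We denote the eigenvalues of $H_{\rm eff}$ by $\varepsilon_k-i\Gamma_k$. All the rates $\Gamma_k$ are positive: an eigenvector with $\Gamma_k=0$ would vanish on the last resonator, and then on the whole chain. The dimer has an EP at $\Omega_{EP}=\gamma/2$.

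Let $G_0=(z-H_{\rm eff})^{-1}$ and $d(z)=\det(z-H_{\rm eff})$. By Cramer's rule, $G_0e=p(z)/d(z)$, where $p$ is the vector of cofactors of the last row. These cofactors do not contain $\gamma$, so they are real polynomials. The first one is $p_1=\Omega_1\cdots\Omega_{n-1}\ne0$. By the matrix determinant lemma, the reflection amplitude of the resonators is
\begin{equation}
S(z)=1-2i\gamma\,e^TG_0e=\prod_{k=1}^n\frac{z-\varepsilon_k-i\Gamma_k}{z-\varepsilon_k+i\Gamma_k}.
\label{S}
\end{equation}
The derivative of its phase at real $E$ is the Wigner delay \cite{Smith},
\begin{equation}
\tau_S(E)=\sum_{k=1}^n\frac{2\Gamma_k}{(E-\varepsilon_k)^2+\Gamma_k^2}=\frac{2\gamma\|p(E)\|^2}{|d(E)|^2}.
\label{tauS}
\end{equation}
The second form follows from the trace of the identity $G_0-G_0^\dag=-2i\gamma G_0ee^TG_0^\dag$.

\textit{The case of a finite environment.} The environment has its own reflection amplitude $r$, whose phase defines a second delay:
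\begin{equation}
r=\frac{\Sigma+i\gamma}{\Sigma-i\gamma},\qquad\tau_B(E)=-\frac{2\gamma\Sigma'(E)}{\gamma^2+\Sigma(E)^2}>0.
\label{tauB}
\end{equation}
Both are regular on the real axis, with $r(\nu_j)=1$ and $\tau_B(\nu_j)=2\gamma/g_j^2$. In the wide-band limit, $r=(-1)^Ne^{iET_R}$ and $\tau_B=T_R$.

Our main result is the following. \emph{The $E_m$ are the real solutions of $rS=1$. Put}
\begin{equation}
Z_m=\frac{\tau_S(E_m)}{\tau_S(E_m)+\tau_B(E_m)},\qquad v_m=\frac{p(E_m)}{\|p(E_m)\|}.
\label{Z}
\end{equation}
\emph{Then, for every finite environment and in the wide-band limit,}
\begin{equation}
F(\psi)=\max\left\{0,\;2\max_mZ_m|v_m^T\psi|^2-1\right\}.
\label{main}
\end{equation}
\emph{Moreover, $|A(t)|\ge F$ at all times, and $\inf_t|A(t)|=F$ for all but countably many values of $h_{11}$.}

The proof has three steps. First, we find the weights. The matrices $G^{-1}$ and $G_0^{-1}$ differ by $(\Sigma+i\gamma)ee^T$. We apply the Sherman--Morrison formula and substitute $\Sigma+i\gamma=2i\gamma r/(r-1)$ and $e^TG_0e=(1-S)/2i\gamma$. This gives
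\begin{equation}
G=G_0+\frac{2i\gamma\,r}{rS-1}\,\frac{pp^T}{d^2}.
\end{equation}
The real poles are the points where $rS=1$. At such a point $(rS)'=i(\tau_S+\tau_B)$ and $r=d/d^*$. With Eq.~(\ref{tauS}), the residues are
\begin{equation}
C_m=Z_mv_mv_m^T,\qquad\sum_mZ_m=n.
\label{C}
\end{equation}
Thus $w_m=Z_m|v_m^T\psi|^2$. Weights inversely proportional to a phase derivative are familiar from Clark's theory of rank-one perturbations \cite{Clark}. For $n=1$ in the wide-band limit they reduce to those of Ref.~\cite{BJ}.

Second, we show that the shifted frequencies $E_m(\alpha)$ obey no linear relation with integer coefficients, except at countably many $\alpha$. Generic nonresonance of this kind is used in quantum control \cite{Mason}. Here it must be obtained from a single parameter.

Since $p_1\ne0$, all the numbers $c_m=(C_m)_{11}$ are positive. Hence, for every $\alpha$, each eigenfrequency is a pole of the $(1,1)$ element of the resolvent, which equals $G_{11}/(1-\alpha G_{11})$. We number the $E_m$ in increasing order and write $G_{11}(E)=\cot\theta(E)$, with $\theta$ continuous and $\theta(E_m)=\pi m$. The function $\theta$ is real analytic, $\theta'>0$, and $\theta'(E_m)=1/c_m$. Its inverse $\mathcal E$ is real analytic, and
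\begin{equation}
E_m(\alpha)=\mathcal E(\pi m+\arctan\alpha).
\end{equation}
Suppose that a relation $\sum_mk_mE_m(\alpha)=0$, with finitely many integers $k_m$ that are not all zero, holds for uncountably many $\alpha$. By analyticity,
\begin{equation}
\sum_mk_m\,\mathcal E(\pi m+s)=0
\label{rel}
\end{equation}
on the whole interval of $s$ where the terms with $k_m\neq0$ are defined.

For finite $N$, the function $\mathcal E$ maps a bounded interval onto the real line. We increase $s$ until the largest argument in Eq.~(\ref{rel}) reaches the end of this interval. That term diverges while the others stay finite, which is a contradiction.

In the wide-band limit, $m$ runs over all integers and $\mathcal E$ is defined everywhere. Differentiating Eq.~(\ref{rel}) at $s=\pi l$ gives $\sum_mk_mc_{m+l}=0$ for every integer $l$. Therefore
\begin{equation}
\Big(\sum_mk_me^{-imq}\Big)\Big(\sum_lc_le^{ilq}\Big)=0
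\end{equation}
for all real $q$. The second factor is continuous and equals one at $q=0$. The first factor then vanishes on an interval, so all $k_m=0$, again a contradiction. There are countably many possible relations, so the exceptional $\alpha$ form a countable set.

Third, we use the classical dominant-term argument for almost periodic sums \cite{JT}. Let $w=\max_mw_m$. The triangle inequality gives $|A(t)|\ge\max(0,2w-1)$. Conversely, take finitely many terms of Eq.~(\ref{A}), including the largest, with total weight $\lambda$. By the polygon inequality, their phases can be chosen so that their sum has modulus $\max(0,2w-\lambda)$. Kronecker's theorem states that, for finitely many frequencies with no integer relation, the phases $E_mt$ come arbitrarily close to any prescribed values modulo $2\pi$, at arbitrarily late times \cite{HW}. For such frequencies,
\begin{equation}
\inf_t|A(t)|\le\max(0,2w-\lambda)+1-\lambda .
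\end{equation}
Letting $\lambda\to1$, we see that the lower bound is the infimum for every nonexceptional $\alpha$. Finally, each $w_m$ is continuous in $\alpha$ and their sum is fixed. The sequence $(w_m)$ is therefore continuous in $\ell^1$, and $w$ is continuous. This proves Eq.~(\ref{main}).

The last argument also controls the wide-band limit. On bounded sets, $\Sigma$ differs from Eq.~(\ref{wide}) by an analytic function of order $1/N$. Each weight then converges as $N\to\infty$, and so do $F$ and $M$.

By Eq.~(\ref{main}), the protected states fill the open caps $|v_m^T\psi|^2>1/(2Z_m)$. The caps are disjoint, because two weights cannot both exceed $1/2$. A cap is nonempty exactly when $Z_m>1/2$. Together with $\sum_mZ_m=n$, this gives
\begin{equation}
K=\#\{m:\ \tau_S(E_m)>\tau_B(E_m)\}\le2n-1.
\label{K}
\end{equation}
The best state in a cap is its center $v_m$, for which
\begin{equation}
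F(v_m)=\frac{\tau_S(E_m)-\tau_B(E_m)}{\tau_S(E_m)+\tau_B(E_m)}.
\label{best}
\end{equation}
Protection thus occurs when a circulating wave spends more time in the resonators than in the environment.

The floor and the memory control each other. We always have $w^2\le M\le w$ and $M\le w^2+(1-w)^2$. Hence $M\le1/2$ for an unprotected state, while for a protected one
\begin{equation}
\tfrac14(1+F)^2\le M\le\tfrac12(1+F^2).
\end{equation}
The requirement of Ref.~\cite{SAZ} that $M$ be close to one is therefore equivalent to $F$ being close to one. Any $M>1/2$ already guarantees $|A(t)|^2\ge2M-1$ at all times.

\textit{The phase diagram of two resonators.} For the dimer, $p=(\Omega,E)^T$ and $d=E^2-\Omega^2+i\gamma E$. We begin with even $N$, the case computed in Ref.~\cite{SAZ}. One mode of the environment is then resonant, and $r(0)=S(0)=1$. So $E=0$ is an eigenfrequency, with $\tau_S=2\gamma/\Omega^2$ and $\tau_B=2\gamma/g^2$. The eigenstate is the usual three-level dark state \cite{Bergmann}, shared between the first resonator and the resonant mode. It gives a protected state exactly when $\Omega<g$, and then
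\begin{equation}
F\big((1,0)^T\big)=\frac{g^2-\Omega^2}{g^2+\Omega^2}.
\label{dark}
\end{equation}
The boundary $\Omega=g$, estimated in Ref.~\cite{SAZ} for $\Omega\ll\Omega_{EP}$, is thus exact for every even $N$ and on both sides of the EP.

The other eigenfrequencies solve $E^2-\Omega^2=E\Sigma(E)$. At these points $|d|^2=E^2(\gamma^2+\Sigma^2)$, so
\begin{equation}
\frac{\tau_S}{\tau_B}=\frac{E^2+\Omega^2}{-E^2\Sigma'}=\frac{2E-\Sigma}{-E\Sigma'}.
\label{ratio}
\end{equation}
Write $\Sigma=g^2\sigma(E)$. For any $N$, the remaining phase boundaries lie on the curves $g^2=2E/(\sigma-E\sigma')$, $\Omega^2=E^2-g^2E\sigma$, with $E$ as a parameter.

In the wide-band limit these curves are elementary. We measure frequencies in units of $\delta\omega/\pi$:
\begin{equation}
x=\frac{\pi E}{\delta\omega},\quad W=\frac{\pi\Omega}{\delta\omega},\quad\kappa=\frac{\pi\gamma}{\delta\omega}=\Big(\frac{\pi g}{\delta\omega}\Big)^2 .
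\end{equation}
The eigenvalue equation and Eq.~(\ref{ratio}) become
\begin{equation}
W^2=x^2-\kappa x\cot x,\qquad\frac{\tau_S}{T_R}=\frac{2\sin^2x}{\kappa}-\frac{\sin2x}{2x}.
\label{sec}
\end{equation}
On each interval $I_k=((k-1)\pi,k\pi)$, $k\ge1$, the function $x^2-\kappa x\cot x$ increases strictly from negative values to $+\infty$. There is therefore one root $x_k\in I_k$, and the spectrum consists of $0$ and the pairs $\pm x_k$. A pair gives two protected states, $\psi\propto(W,\pm x_k)^T$, exactly when $\kappa<\kappa_*(x_k)$. The boundary is the curve
\begin{equation}
\kappa_*(x)=\frac{4x\sin^2x}{2x+\sin2x},\quad W_*^2(x)=x^2\,\frac{2x-\sin2x}{2x+\sin2x}.
\label{lobe}
\end{equation}
Lines of any prescribed floor $f$ follow in the same way, by setting $\tau_S/T_R=(1+f)/(1-f)$ in Eq.~(\ref{sec}).

The function $\kappa_*$ vanishes at both ends of $I_k$. Its stationary points solve
\begin{equation}
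\tan x+2x+\frac{\sin^2x}{x}=0 .
\label{xc}
\end{equation}
The left side is positive on the first half of $I_k$. On the second half it rises from $-\infty$ to $2k\pi$, with derivative $\sec^2x+2+x^{-1}\sin2x-x^{-2}\sin^2x>0$. So $\kappa_*$ has a single maximum in $I_k$. For $\kappa$ below this maximum, the condition $\kappa<\kappa_*(x)$ selects an interval $(x_-,x_+)$. Since $x_k$ increases with $W$, the pair is protected precisely for $W_*(x_-)<W<W_*(x_+)$.

The $k$th arc of the curve~(\ref{lobe}) therefore encloses a lobe in the $(g,\Omega)$ plane, whose base is the segment $(k-1)\delta\omega<\Omega<k\,\delta\omega$ of the axis $g=0$. The lobes cannot overlap, because $K\le3$. The complete phase diagram is
\begin{equation}
K=\begin{cases}
3,&\Omega<g,\ \text{inside a lobe},\\
2,&\Omega\ge g,\ \text{inside a lobe},\\
1,&\Omega<g,\ \text{outside the lobes},\\
0,&\Omega\ge g,\ \text{outside the lobes}.
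\end{cases}
\label{phase}
\end{equation}
All four phases occur. For example, $\kappa=1/2$ and $x_1=\pi/4$ give $W^2=\pi(\pi-2)/16<\kappa$ and $\kappa_*=\pi/(\pi+2)>\kappa$. Two resonators then protect three nonorthogonal states, separated from each other by unprotected ones. The phase $K=0$ reaches arbitrarily small $g$ between neighboring lobes.

The critical interaction is the height of the tallest lobe. The root of Eq.~(\ref{xc}) in $I_1$ is $x_c\approx1.808$, where $\kappa_*\approx2.163$. The other lobes are lower: $2/\kappa_*=1+\cot^2x+x^{-1}\cot x\ge1-1/(4x^2)$, so $\kappa_*<2.06$ for $x>\pi$. Hence more than one state can be protected, for a suitable $\Omega$, if and only if
\begin{equation}
g<g_c=\frac{\sqrt{\kappa_*(x_c)}}{\pi}\,\delta\omega\approx0.468\,\delta\omega .
\label{gc}
\end{equation}
The corresponding estimates in Ref.~\cite{SAZ} are $0.56\,\delta\omega$ and $0.80\,\delta\omega$.

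Even below $g_c$, not every state is protected. The vectors $v_m$ are real, so the state $(i,1)^T/\sqrt2$ has $w_m=Z_m/2<1/2$ in any environment. It has $F=0$ and $M<1/2$. The appeal to linearity in Ref.~\cite{SAZ} does not apply here, because $M$ is quartic in $\psi$.

For odd $N$ the resonators lie midway between two modes of the environment, and there is no critical interaction. In the wide-band limit, the lowest positive eigenfrequency solves $W^2=x^2+\kappa x\tan x$, with $0<x<\min(W,\pi/2)$. Eliminating $\kappa$ from Eq.~(\ref{ratio}), we find
\begin{equation}
\frac{\tau_S}{T_R}=\frac{\sin2x}{2x}\,\frac{W^2+x^2}{W^2-x^2}.
\end{equation}
For $W<\pi/2$ the last factor exceeds $(\pi^2+4x^2)/(\pi^2-4x^2)$. Redheffer's inequality, $\sin y/y\ge(\pi^2-y^2)/(\pi^2+y^2)$ for real $y$ \cite{Red}, then gives $\tau_S>T_R$. The spectrum is symmetric and does not contain zero, so $K$ is even and at most three. Thus \emph{$K=2$ for every $g$ whenever $\Omega<\delta\omega/2$.} At strong interaction this protection is weak: $x^2\simeq W^2/\kappa$, and the floor is $F\simeq(1-W^2/3)/\kappa$.

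\textit{The memory of two resonators.} The memory can also be summed exactly. We return to even $N$ in the wide-band limit. Equation~(\ref{C}) reads
\begin{equation}
C_m=\frac{\kappa}{D(x_m)}\begin{pmatrix}W^2&Wx_m\\Wx_m&x_m^2\end{pmatrix},
\end{equation}
where $D(x)=(x^2-W^2)^2+\kappa^2x^2+\kappa(x^2+W^2)$. This polynomial factors as $(x^2+y_1)(x^2+y_2)$, with
\begin{equation}
y_{1,2}=\frac{\kappa^2+\kappa}{2}-W^2\mp\sqrt{\frac{(\kappa^2+\kappa)^2}{4}-\kappa(\kappa+2)W^2}.
\end{equation}
Terms odd in $x_m$ cancel in Eq.~(\ref{M}). With $M_{ij}=\sum_m(C_m)_{ii}(C_m)_{jj}$, we obtain
\begin{align}
M={}&M_{11}|\psi_1|^4+M_{22}|\psi_2|^4\nonumber\\
&+2M_{12}\left[|\psi_1\psi_2|^2+2(\mathrm{Re}\,\psi_1^*\psi_2)^2\right].
\label{Mpsi}
\end{align}
By the same symmetry, the sums $u_j(y)=\sum_m(C_m)_{jj}/(x_m^2+y)$ equal $iG_{jj}(i\sqrt y)/\sqrt y$. Inverting the matrix in Eq.~(\ref{G}) gives
\begin{align}
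u_2(y)&=\left(y+W^2+\kappa\sqrt y\coth\sqrt y\right)^{-1},\nonumber\\
u_1(y)&=\left(1+\kappa\,\frac{\coth\sqrt y}{\sqrt y}\right)u_2(y).
\end{align}
We now expand one factor in each $M_{ij}$ in partial fractions:
\begin{align}
M_{1j}&=\kappa W^2\,\frac{u_j(y_1)-u_j(y_2)}{y_2-y_1},\qquad j=1,2,\nonumber\\
M_{22}&=\kappa\,\frac{y_2u_2(y_2)-y_1u_2(y_1)}{y_2-y_1}.
\label{Mij}
\end{align}
Equations~(\ref{Mpsi}) and (\ref{Mij}) give the memory of every initial state. In particular, $M_{11}$ and $M_{22}$ are the wide-band limits of the two quantities mapped numerically in Ref.~\cite{SAZ}.

\textit{The influence of the exceptional point on the protection of states.} The rates $\Gamma_{1,2}$ have a square-root singularity at the EP, but the memory does not. Since $D>0$ on the real axis, $y_{1,2}$ avoid the half-line $y\le0$, outside which the $u_j$ are analytic. Each quotient in Eq.~(\ref{Mij}) is then a contour integral of an analytic function divided by $(y-y_1)(y-y_2)$, which is a polynomial in $y$, $\kappa$ and $W$. Hence $M$ is real analytic for all $g,\Omega>0$, including the points where $y_1=y_2$.

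The EP is not a boundary in Eq.~(\ref{phase}) either, although it lies close to one. Equation~(\ref{lobe}) gives
\begin{equation}
\frac{W_*^2}{\kappa_*^2}=\frac{x^2-\sin^2x+\sin^4x}{4\sin^4x}>\frac13 ,
\end{equation}
because $x^2\ge\arcsin^2|\sin x|>\sin^2x+\frac13\sin^4x$. The value $1/3$ is approached as $x\to0$. For even $N$, all the lobes therefore lie in the region $\Omega>(2/\sqrt3)\,\Omega_{EP}$, and this constant is sharp. In particular, at most one state is protected in the PT-broken phase $\Omega<\Omega_{EP}$.

The exact role of the EP is to optimize the protection. Consider any $n$ resonators in the wide-band limit, with all rates $\Gamma_k\ge\Gamma$. Each term of Eq.~(\ref{tauS}) is at most $2/\Gamma$, so Eq.~(\ref{main}) gives
\begin{equation}
F(\psi)\le\max\left\{0,\;\frac{n\,\delta\omega-\pi\Gamma}{n\,\delta\omega+\pi\Gamma}\right\}.
\label{opt}
\end{equation}
When the bound is positive, equality holds if and only if, for some $m$, $\psi=v_m$ up to a phase and all eigenvalues of $H_{\rm eff}$ equal $E_m-i\Gamma$. A tridiagonal matrix with nonzero couplings has only one eigenvector for each eigenvalue. \emph{The optimum is therefore reached only at an EP of order $n$.}

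It is reached, for every $n$, by the chain with $h_{kk}=0$ and
\begin{equation}
\gamma=n\Gamma,\qquad\Omega_{n-k}=\Gamma\sqrt{\frac{n^2-k^2}{4k^2-1}},\quad1\le k<n .
\label{chain}
\end{equation}
To see this, expand $e^T(z-h)^{-1}e$ as a continued fraction and put $\tan\varphi=\Gamma/z$:
\begin{equation}
\gamma e^T(z-h)^{-1}e=\cfrac{n\tan\varphi}{1-\cfrac{(n^2-1)\tan^2\varphi}{3-\cfrac{(n^2-4)\tan^2\varphi}{5-\cdots}}} .
\end{equation}
The right side is the classical terminating fraction for $\tan n\varphi$ \cite{DLMF}. Hence
\begin{equation}
S=\frac{1-i\tan n\varphi}{1+i\tan n\varphi}=\left(\frac{z-i\Gamma}{z+i\Gamma}\right)^n,
\end{equation}
and by Eq.~(\ref{S}) all eigenvalues equal $-i\Gamma$. If $N$ has the parity of $n$, then $r(0)S(0)=1$, and the state $\psi\propto p(0)$ attains Eq.~(\ref{opt}). For even $n$, it has this floor at every finite even $N$ as well, because $\tau_B(0)=T_R$ exactly.

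The sharp limit on the smallest relaxation rate is thus $\Gamma<n\,\delta\omega/\pi$. For the dimer this agrees in order of magnitude with the estimate $\Gamma\lesssim\delta\omega$ of Ref.~\cite{SAZ}. For long chains it exceeds that estimate by an arbitrarily large factor. For example, with $n=100$ and every rate equal to $3\,\delta\omega$, the survival amplitude never falls below $0.82$. The reason is that the delays of the coalescing resonances add. Improved capture of waves at absorbing EPs \cite{Farhi} is a related Markovian effect.

The same chain protects many states at once. Fix $\Gamma$ and a floor $0<f<1$, and let $\xi^2=2n(1-f)/[(1+f)\Gamma T_R]-1$, which is positive for large $n$. By Eq.~(\ref{best}), every eigenfrequency with $|E|<\Gamma\xi$ gives a state with $F>f$. Over this interval the phase of $rS$ grows by more than $4n\arctan\xi$. There are therefore at least $(2n/\pi)\arctan\xi-1=n-O(\sqrt n)$ such states.

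It remains to show that the bound $K\le2n-1$ is attained. Any $n$ points $\varepsilon_k-i\Gamma_k$ of the lower half-plane form the spectrum of an admissible $H_{\rm eff}$. Indeed, take the triangular matrix of cascaded resonators \cite{Wang}, with these diagonal entries and with $-2i\sqrt{\Gamma_k\Gamma_l}$ above the diagonal. Its anti-Hermitian part has rank one, with $\gamma=\sum_k\Gamma_k$. It has no real eigenvalue, so no mode is decoupled.

We work in the wide-band limit with even $N$ and choose $\varepsilon_1=\delta\omega/2$ and $\Gamma_1<2/T_R$. Let $S_1$ and $\tau_1$ be the contributions of this eigenvalue to Eqs.~(\ref{S}) and (\ref{tauS}). At $E=\varepsilon_1$ we have $rS_1=1$ and $\tau_1>T_R$. We place $\varepsilon_2,\dots,\varepsilon_n$ at $n-1$ other distinct solutions of $rS_1=1$ and give them a common small width $\eta$. The eigenfrequency near $\varepsilon_1$ keeps $\tau_S>T_R$ as $\eta\to0$. For $k\ge2$ and $E=\varepsilon_k+\sqrt\eta\,\zeta$, the phase of $rS$ is, modulo $2\pi$,
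\begin{equation}
\sqrt\eta\left\{\left[T_R+\tau_1(\varepsilon_k)\right]\zeta-2/\zeta\right\}+O(\eta),
\end{equation}
uniformly on compact sets of $\zeta\ne0$. It has two zeros, one of each sign, with $2/\zeta^2\to T_R+\tau_1(\varepsilon_k)$. At both of them the narrow resonance adds the delay $2/(\zeta^2+\eta)$, so $\tau_S\to T_R+2\tau_1(\varepsilon_k)>T_R$. For small $\eta$ this gives $K=1+2(n-1)=2n-1$.

\textit{Conclusion.} We have determined which states of a resonator network are protected from decay by a finite lossless environment attached through one channel. Protection is decided by comparing the delay time of the resonators with that of the environment, and Eq.~(\ref{main}) gives its exact strength for every state. For the quasi-PT-symmetric dimer with a wide equidistant spectrum, this yields a phase diagram with up to three protected states, the critical interaction, and the memory in closed form. For $n$ resonators the maximal number of protected states is $2n-1$. At a given smallest relaxation rate, the strongest protection occurs at an exceptional point of order $n$, where it persists up to rates $n\,\delta\omega/\pi$. Environments with several channels or with their own losses are not covered by these results.

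\end{document}
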